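# Minimal Penalties for Context Tree Estimation in Variable Length Hidden Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study penalized maximum likelihood estimation of the context tree of a hidden variable length Markov chain, with no bound on the depth or size of the candidate trees. Dumont proved strong consistency for a penalty of order $|\tau|^2\log n$ and asked for the minimal penalty. For regular emission families with distinct emission laws, we prove that the log-likelihood ratio is eventually at most $C|\tau|(\log|\tau|+\log\log n)$, simultaneously for all trees $\tau$, and that BIC is strongly consistent. When the true transition probabilities are positive we find the exact threshold. A charge of $c\log\log n$ per inner node, added to a term that does not depend on $n$, is strongly consistent for $c>1$ and is not for $c<1$. The results apply to Poisson emissions and to Gaussian emissions with known or unknown variance.

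## I. Introduction

In a variable length hidden Markov model (VLHMM), each observation $Y_t$ is a noisy measurement of a letter $X_t$ from an alphabet of known size $k$. The letters form a variable length Markov chain in the sense of Rissanen [2]: the law of the next letter is determined by a suffix of the past, called the context. The contexts are the leaves of a tree $\tau^\star$, which we wish to recover from $Y_{1:n}=(Y_1,\dots,Y_n)$. Writing $g_\theta$ for the likelihood and $\Theta_\tau$ for the parameter set of a tree $\tau$, we consider

$$\hat\tau_n\in\operatorname*{argmin}_\tau\Big\{-\sup_{\theta\in\Theta_\tau}\log g_\theta(Y_{1:n})+\mathrm{pen}(n,\tau)\Big\},\tag{1}$$

where $\tau$ ranges over all finite complete trees.

Dumont [1] proved that this estimator is strongly consistent for

$$\mathrm{pen}(n,\tau)=\sum_{t=1}^{|\tau|}\frac{(k-1)t+\alpha}{2}\,\log n$$

with $\alpha$ large enough. His proof uses mixture inequalities developed for hidden Markov order estimation [3]–[5]. His simulations indicate that this penalty is too heavy and that BIC does better, but his theorem does not cover BIC. He leaves open the problem of finding the minimal consistent penalty without a prior bound on the tree.

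More is known when the chain is observed. BIC is consistent for the Markov order [6] and for context trees, both with depth $o(\log n)$ [7] and without restriction [8]. Van Handel [9] obtained Markov order penalties of order $\log\log n$ under a logarithmic cutoff. Gassiat and van Handel [10] obtained this rate without a cutoff for independent observations. For finitely many regular models, the threshold $\log\log n$ goes back to Hannan and Quinn [11]. For hidden chains, Yonekura, Beskos and Singh [12] prove consistency of BIC among fixed nested regular models. Context trees have also been recovered under small noise [13], and by applying BIC to data simulated from a fitted chain of prescribed order [14]. We know of no smaller penalty than Dumont's that has been proved consistent for (1).

We prove that BIC is strongly consistent for (1). When the true transition probabilities are positive, we also prove that

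$$\mathrm{pen}_c(n,\tau)=c\,\frac{|\tau|-1}{k-1}\,\log\log n+|\tau|\log^2|\tau|\tag{2}$$

is strongly consistent for $c>1$. No penalty can work if it charges only $c\log\log n$, with $c<1$, for splitting a true context. This determines the minimal growth in $n$, including its constant. Our hypotheses are not identical to those of [1]. They hold for all three emission families treated there, on their full parameter spaces, whenever the true means are distinct and the hidden chain is irreducible and aperiodic.

The main difficulty comes from large trees. Their deep transition probabilities cannot be estimated and may be nearly zero, so the usual filter stability and Taylor expansion arguments fail. We show that any parameter that fits the data has a filter which forgets in a time polynomial in $|\tau|\log n$. The likelihood can then be approximated locally by polynomials. A theorem of Warren [15] bounds the number of distinguishable parameters, with no lower bound on the Fisher information of the fitted tree.

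Section II fixes the notation and assumptions. Section III states the likelihood bounds, deduces the consistency theorem and treats the examples. Sections IV and V prove the two main bounds. Three auxiliary lemmas are proved in the appendices.

## II. Basic setting and notation

### A. Context trees and variable length Markov chains

Let $\mathbb X=\{1,\dots,k\}$ with $k\ge2$. Words have their most recent letter on the right. A *complete tree*, or simply a tree, is a finite set $\tau$ of words, called contexts, such that every left-infinite sequence has exactly one suffix in $\tau$. The proper suffixes of contexts are the *inner nodes*. Every word either is an inner node or has exactly one suffix in $\tau$.

There are $\iota(\tau)=(|\tau|-1)/(k-1)$ inner nodes, and the depth $d(\tau)$ is less than $|\tau|$. Listing the nodes depth first and marking the leaves shows that at most $4^m$ trees have $m$ contexts. We say that $\tau$ *refines* $\tau'$ if every context of $\tau$ has a suffix in $\tau'$.

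A transition parameter is a family $P=(P_{s,\cdot})_{s\in\tau}$ of probability vectors on $\mathbb X$. If a word $w$ has the suffix $s\in\tau$, we write $P_{w,a}=P_{s,a}$.

The hidden chain $(X_t)_{t\in\mathbb Z}$ is stationary, with law $Q$, tree $\tau^\star$ and transitions $P^\star$. The tree is minimal: for each inner node $s$, the vectors $P^\star_{w,\cdot}$ of the contexts $w$ ending in $s$ are not all equal. Let $d_\star=\max(1,d(\tau^\star))$, let $\pi^\star$ be the law of $X_0$, and let $\lambda$ be the smallest positive entry of $P^\star$. A word $w$ is *admissible* if $Q(w)>0$.

### B. Variable length hidden Markov models

Given the hidden chain, the $Y_t$ are independent variables in a Polish space $\mathbb Y$, with densities $g_{\xi^\star,X_t}$ with respect to a $\sigma$-finite measure $\mu$. The emission parameter $\xi$ ranges over a set $\Theta_e\subset\mathbb R^q$. It consists of one block of coordinates for each letter and possibly a common block.

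Let $\Theta_\tau$ be the set of pairs $\theta=(P,\xi)$. As in [1], fix arbitrary laws $\nu_d$ on $\mathbb X^d$. With $d=d(\tau)$, the likelihood is

$$g_\theta(y_{1:n})=\sum_{x_{1-d:n}}\nu_d(x_{1-d:0})\prod_{i=1}^nP_{x_{i-d:i-1},x_i}\,g_{\xi,x_i}(y_i).\tag{3}$$

We write $\theta^\star=(P^\star,\xi^\star)$, and $p^\star$ for the density of the stationary observations. Unless otherwise indicated, probabilities and expectations refer to the true stationary process.

A permutation $\sigma$ of $\mathbb X$ relabels words, trees and parameters. We assume that $\Theta_e$ and the penalty are invariant under relabeling, and write $\tau\sim\sigma(\tau)$. The estimator is *strongly consistent* if, almost surely for all large $n$, the minimum in (1) is attained and every minimizer is equivalent to $\tau^\star$.

### C. Assumptions

**(B1)** The Markov chain $(X_{t-d_\star+1:t})_t$ on $\mathbb X^{d_\star}$ is irreducible and aperiodic.

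**(B2)** On a closed ball $U\subset\Theta_e$ centered at $\xi^\star$, every map $\xi\mapsto g_{\xi,a}(y)$ is positive and $C^3$, and $\int\sup_{\xi\in U}\|\nabla^jg_{\xi,a}\|\,d\mu<\infty$ for $j=1,2$. Moreover $\mathbb E\exp(H(Y_0)^\beta)<\infty$ for some $\beta>0$, where

$$H(y)=1+\max_{a\in\mathbb X}\ \max_{0\le j\le3}\ \sup_{\xi\in U}\|\nabla^j\log g_{\xi,a}(y)\|.$$

**(B3)** Put $G_{\alpha,\xi}=\sum_a\alpha_ag_{\xi,a}$ and $G^\star=G_{\pi^\star,\xi^\star}$. If probability mixtures $G_{\alpha^j,\xi^j}\mu$ converge weakly to $G^\star\mu$, then $(\alpha^j,\xi^j)\to(\pi^\star,\xi^\star)$ after each term is suitably relabeled. The derivative of $(\alpha,\xi)\mapsto G_{\alpha,\xi}$ at $(\pi^\star,\xi^\star)$ is injective from $\mathbb R^{k+q}$ to $L^1(\mu)$.

**(B4)** There are a constant $b$ and deterministic sets $\Xi_n\subset\Theta_e$, with $|\Xi_n|\le(2n)^b$, such that almost surely for all large $n$, every $\xi\in\Theta_e$ has a $\xi'\in\Xi_n$ satisfying

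$$\prod_{i=1}^ng_{\xi,x_i}(Y_i)\le b\prod_{i=1}^ng_{\xi',x_i}(Y_i)\qquad\text{for all }x_{1:n}.$$

Assumption (B3) concerns only the law of one observation. It implies that the true emission densities are linearly independent. Assumption (B4) takes the place of the condition on the emission prior in [1]. For the exact constant we also use the following assumption, which places no restriction on the fitted parameters.

**(B5)** All entries of $P^\star$ are positive.

The letter $C$ denotes constants that depend only on the model and the true parameter, and may change from line to line. By (B1), all words of length $d_\star$ are admissible, and there is $\gamma<1$ such that

$$C^{-l}\le Q(w)\le C\gamma^l\qquad\text{for admissible }w\in\mathbb X^l,\ l\ge1.\tag{4}$$

There is also an integer $r$ such that any two admissible words $w,v$ of length at least $d_\star$ can be joined into an admissible word $wzv$ with $z\in\mathbb X^r$.

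## III. The general strong consistency theorem

### A. Inequalities for the likelihood ratio

Put

$$L_n(\theta)=\log\frac{g_\theta(Y_{1:n})}{p^\star(Y_{1:n})},\qquad\Lambda_n(\tau)=\sup_{\theta\in\Theta_\tau}L_n(\theta).$$

**Theorem 1.** *Assume (B1)–(B4). There is a constant $C$ such that the following hold almost surely.*

*(a) For all large $n$, simultaneously for all trees,*
$$\Lambda_n(\tau)\le C|\tau|\,(\log|\tau|+\log\log n).$$

*(b) $\inf_n\Lambda_n(\tau^\star)>-\infty$.*

*(c) If no relabeling of $\tau$ refines $\tau^\star$, then $\limsup_n\Lambda_n(\tau)/n<0$.*

**Theorem 2.** *Assume (B1)–(B5). Let $\varepsilon>0$, and let $D_n=o(\log n)$ be deterministic. There is a constant $C_\varepsilon$ such that the following hold almost surely.*

*(a) For all large $n$, simultaneously for all trees of depth at most $D_n$,*
$$\Lambda_n(\tau)\le(1+\varepsilon)\log\log n+C_\varepsilon|\tau|.$$

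*(b) For all large $n$, simultaneously for all trees,*
$$\Lambda_n(\tau)\le(1+\varepsilon)\log\log n+C_\varepsilon|\tau|\log(2|\tau|).$$

*(c) If $\tau\ne\tau^\star$ refines $\tau^\star$, then*
$$\limsup_{n\to\infty}\frac{\Lambda_n(\tau)-\max_{\tau'\sim\tau^\star}\Lambda_n(\tau')}{\log\log n}=1.$$

These theorems are proved in Sections IV and V. For BIC we also need a mixture bound. It is the bound of [1] with the negative term of order $|\tau|\log|\tau|$ retained. Garivier [8] used that term for observed chains.

**Proposition 1.** *Assume (B1)–(B4). Almost surely, for all large $n$ and all trees, with $m=|\tau|$,*
$$\Lambda_n(\tau)\le\frac{k-1}2\,m\log\Big(1+\frac nm\Big)+C(m+\log n).$$

*Proof.* By [16], every i.i.d. probability of a word of length $j$ is at most $C(1+j)^{(k-1)/2}$ times its Dirichlet$(\frac12,\dots,\frac12)$ mixture probability. Fix the initial word $u$ in (3), and apply this bound to the letters that follow each context. Concavity of the logarithm and (B4) give

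$$\sup_{\theta\in\Theta_\tau}g_\theta(Y_{1:n})\le C^m(1+n/m)^{(k-1)m/2}\max_{u,\ \xi\in\Xi_n}\mathrm{KT}_{\tau,u,\xi}(Y_{1:n}).$$

Here $\mathrm{KT}_{\tau,u,\xi}$ is the probability density obtained by integrating out $P$. By Markov's inequality, the maximum exceeds $(8k)^mn^2|\Xi_n|\,p^\star(Y_{1:n})$ with probability at most $8^{-m}n^{-2}$. This is summable over $n$ and all trees. ∎

### B. Strong consistency theorem

**Theorem 3.** *Assume (B1)–(B4). The estimator (1), taken over all trees, is strongly consistent for:*

*(a) the BIC penalty $\frac{k-1}2|\tau|\log n$;*

*(b) every penalty $|\tau|\,\omega_n+|\tau|\log^2|\tau|$ with $\omega_n/\log\log n\to\infty$ and $\omega_n/n\to0$.*

*Assume also (B5). Then:*

*(c) the penalty $\mathrm{pen}_c$ in (2) is strongly consistent for every $c>1$;*

*(d) if a penalty satisfies*
$$\limsup_{n\to\infty}\frac{\mathrm{pen}(n,\tau)-\mathrm{pen}(n,\tau^\star)}{\log\log n}<1$$
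*for some $\tau\ne\tau^\star$ that refines $\tau^\star$, then almost surely, for infinitely many $n$, no minimizer in (1) is equivalent to $\tau^\star$. In particular, $\mathrm{pen}_c$ fails for every $c<1$.*

*Proof.* Write $m=|\tau|$ and $m^\star=|\tau^\star|$. By Theorem 1(b), $\Lambda_n(\tau^\star)\ge-R$ for a finite random variable $R$.

If $m\le m^\star$ and $\tau\not\sim\tau^\star$, no relabeling of $\tau$ refines $\tau^\star$. There are finitely many such trees, and the penalties in (a)–(c) are $o(n)$ for each fixed tree. Theorem 1(c) therefore excludes these trees. It remains to show that, for all large $n$,

$$\Lambda_n(\tau)+R<\mathrm{pen}(n,\tau)-\mathrm{pen}(n,\tau^\star)\qquad\text{whenever }m>m^\star.\tag{5}$$

For such trees, $m-m^\star\ge m/(m^\star+1)$.

(a) If $m\le\log n$, Theorem 1(a) gives $\Lambda_n(\tau)\le Cm\log\log n$, which implies (5). If $m>\log n$, then $\log(1+n/m)\le\log(2n)-\log\log n$. Proposition 1 gives

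$$\Lambda_n(\tau)-\tfrac{k-1}2m\log n\le-m\big(\tfrac12\log\log n-C\big).$$

For large $n$, the right side is less than $-R-\frac{k-1}2m^\star\log n$, uniformly in $m>\log n$.

(b) For every $C$, the quantity $Cm\log(2m)-m\log^2m$ is bounded above in $m$. Hence Theorem 1(a) gives $\Lambda_n(\tau)-m\log^2m\le Cm\log\log n+C$, and (5) follows.

(c) Choose $0<\varepsilon<c-1$. In the same way, Theorem 2(b) gives $\Lambda_n(\tau)-m\log^2m\le(1+\varepsilon)\log\log n+C'_\varepsilon$. Since $\iota(\tau)-\iota(\tau^\star)\ge1$, this implies (5).

(d) By Theorem 2(c), infinitely often $\tau$ has a strictly better score than every relabeling of $\tau^\star$. For $\mathrm{pen}_c$, obtain $\tau$ by splitting one context of $\tau^\star$. ∎

Every tree is the minimal tree of a chain satisfying (B5), and every tree is obtained from the root by $\iota(\tau)$ splits. Suppose that a nonnegative penalty is consistent for all such chains, and that $\mathrm{pen}(n,\tau)/\log\log n$ has a finite limit for each $\tau$. By (d), this limit is at least $\iota(\tau)$. By (c), it can be $(1+\varepsilon)\iota(\tau)$ for all trees at once.

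If one restricts (1) to depth $D_n\to\infty$ with $D_n=o(\log n)$, Theorem 2(a) shows that the term $|\tau|\log^2|\tau|$ can be dropped from (c).

### C. Gaussian and Poisson emissions

**Proposition 2.** *Assume (B1), and that the true means are distinct. Then (B2)–(B4) hold for Gaussian emissions with known variance, for Gaussian emissions with unknown common variance, and for Poisson emissions.*

*Proof.* Use the means $m_a$ as parameters, together with the variance $s^2$ when it is unknown. In each case $H(y)\le C(1+y^2)$, and (B2) holds with $\beta=1/2$.

For (B3), let a sequence of mixtures converge to $G^\star\mu$. Pass to a subsequence along which all parameters converge in their extended ranges. By tightness, the variance stays bounded and components with diverging means have vanishing weight. A zero limiting variance is impossible, because a Gaussian mixture has no atoms. Finite Gaussian and Poisson mixtures are identifiable [17], [18]. In the Poisson case, the generating function $\sum_a\alpha_ae^{m_a(z-1)}$ shows that this remains true if a zero mean is allowed. Since $G^\star$ has $k$ distinct components with positive weights, the limit is a relabeling of $(\pi^\star,\xi^\star)$.

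Injectivity of the derivative follows from the linear independence of the functions $y^je^{m_ay/s^2}$, $j\le2$, in the Gaussian case, and of $y^jm_a^y$, $j\le1$, in the Poisson case.

For (B4), we have $\max_{i\le n}|Y_i|\le n$ for large $n$. Projecting the means onto $[-n,n]$ then decreases no factor of the product. Raising a Poisson mean below $1/n$ to $1/n$ multiplies each factor by at least $e^{-1/n}$.

When the variance is unknown, the product is unimodal in $s^2$, with mode $n^{-1}\sum_i(Y_i-m_{x_i})^2\le4n^2$. Two of the almost surely distinct values $Y_1,\dots,Y_{k+1}$ share a label. So the mode is at least $n^{-2}$ for large $n$, uniformly in the labels and the means. We may therefore project $s^2$ onto $[n^{-2},4n^2]$.

On the resulting box, the logarithm of the product has a Lipschitz constant polynomial in $n$, uniformly in $x_{1:n}$. A grid of polynomial size gives $\Xi_n$. ∎

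## IV. A bound valid for all trees

We prove Theorem 1, starting with part (b). Whatever the initial word, the chain in (B1) has a law bounded below at time $r+d_\star$. Bounding the first $r+d_\star$ emission factors by $e^{\pm H}$ gives, for $n\ge r+d_\star$,

$$L_n(\theta^\star)\ge-C-2\sum_{i=1}^{r+d_\star}H(Y_i).$$

This proves (b).

### A. Discretization

From now on $N$ is a power of two, $N/2<n\le N$, and

$$K=|\tau|\log N,\qquad h=(\log N)^{2/\beta}.$$

*Eventually* means almost surely for all large $N$, simultaneously for all $n$ and all trees under consideration. By (B2), eventually $H(Y_i)\le h$ for $1\le i\le N$. The sum of $4^mN^{-m}$ over $m\ge1$ and dyadic $N\ge8$ is finite. The Borel–Cantelli lemma therefore gives the following rule.

**Union bound.** If each pair $(N,\tau)$ has at most $e^{CK}$ bad events, each of probability at most $e^{-(C+1)K}$, then eventually none occurs.

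Let $\mathcal G=\mathcal G_N(\tau)$ be the set of triples $\vartheta=(P,\xi,u)$ such that:

- all entries of $P$ are positive multiples of $N^{-2}$;
- $\xi$ is a relabeling of a point of $\bigcup_{j\le N}\Xi_j$ or of $U\cap N^{-2}\mathbb Z^q$;
- $u\in\mathbb X^{d(\tau)}$.

Define $g_\vartheta$ and $L_n(\vartheta)$ by using the initial word $u$ in (3). We have $|\mathcal G|\le e^{CK}$. Relabeling maps $\mathcal G_N(\tau)$ onto $\mathcal G_N(\sigma(\tau))$ and preserves the likelihood.

The integers $\lfloor(N^2-k)P_{s,a}\rfloor+1$ sum over $a$ to at most $N^2$. Thus every $P$ has a grid approximation $P'\ge(1-kN^{-2})P$. With (B4), this gives eventually

$$\Lambda_n(\tau)\le C+\max_{\vartheta\in\mathcal G}L_n(\vartheta).\tag{6}$$

Call $\vartheta\in\mathcal G$ *plausible* if $L_n(\vartheta)\ge-K$. For upper bounds it suffices to consider plausible points.

We use three lemmas, which are proved in the appendices.

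**Lemma 1.** *Let $F$ be a bounded measurable function on $\mathbb Y^l$, and put $F_t=F(Y_{t-l+1:t})$ and $\|F\|_2^2=\mathbb EF_t^2$. Let $I\subset\{l,\dots,N\}$ and $x\ge\log N$. Each of the following bounds holds with probability at least $1-2e^{-x}$:*

$$\Big|\sum_{t\in I}(F_t-\mathbb EF_t)\Big|\le Cl\|F\|_\infty\sqrt{|I|x},\tag{7}$$

$$\Big|\sum_{t\in I}(F_t-\mathbb EF_t)\Big|\le C(l+\log N)\big(\sqrt{Nx}\,\|F\|_2+x\|F\|_\infty\big).\tag{8}$$

*The first also holds for any sequence of independent variables $Y_t$.*

**Lemma 2.** *There is a bounded measurable map $\phi$ from $\mathbb Y$ to a Euclidean space such that, for every probability vector $\alpha$ and every $\xi\in\Theta_e$,*
$$\min\Big(1,\min_\sigma|\sigma(\xi)-\xi^\star|\Big)\le C\,\Big|\int\phi\,(G_{\alpha,\xi}-G^\star)\,d\mu\Big|.$$

**Lemma 3.** *Let $\Phi$ be a polynomial map of degree at most $\Delta$ from $\mathbb R^p$ to a Hilbert space, and let $0<\varepsilon\le R$. Suppose that its range contains $M\ge2$ points of norm at most $R$ with mutual distances at least $\varepsilon$. Then $M\le(C\Delta R\varepsilon^{-1}\log M)^p$, where $C$ is absolute.*

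### B. Localization

Let $\Pi_\vartheta$ be the conditional law of $X_{1:n}$ given $Y_{1:n}$ under $\vartheta$. For $w\in\mathbb X^l$ and a nonempty arithmetic progression $I\subset\{l,\dots,n\}$, let $\hat Q_I(w)$ be the proportion of $t\in I$ such that $x_{t-l+1:t}=w$.

**Proposition 3.** *There are constants $A_0,A\ge1$ and $c_1>0$ such that the following holds eventually whenever $K\le c_1N$. Call a grid point aligned if $|\xi-\xi^\star|\le A_0\sqrt{K/N}$. Then aligned points have $\xi\in U$, and every plausible point has an aligned relabeling. If $\vartheta\in\mathcal G_N(\tau)$ is plausible and aligned, then:*

*(a) with $\Pi_\vartheta$-probability at least $1-e^{-20K}$, for all $1\le l\le\log N$, all $w\in\mathbb X^l$ and all $I$,*
$$|\hat Q_I(w)-Q(w)|\le A^l\sqrt{K/|I|};$$

*(b) if $w\in\mathbb X^l$ is admissible and has a suffix in $\tau$, and $d_\star\le l\le\log N-1$, then for all $a$,*
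$$|P_{w,a}-P^\star_{w,a}|\le A^l\sqrt{K/N};$$

*(c) $\tau$ refines $\tau^\star$.*

*The statement remains true, with the same constants, if $K$ is replaced throughout by any deterministic number $K(N,|\tau|)\ge|\tau|\log N$.*

*Proof.* By linear independence, there are bounded functions $\psi_a$ with $\int\psi_ag_{\xi^\star,a'}\,d\mu=\mathbf 1\{a=a'\}$. Put $\Psi_w(y_{1:l})=\prod_i\psi_{w_i}(y_i)$, so that $\mathbb E\Psi_w=Q(w)$.

For a fixed $\vartheta$, consider the inequalities

$$\Big|\sum_{t=1}^n\Big(\phi(y_t)-\int\phi\,g_{\xi,x_t}\,d\mu\Big)\Big|\le C\sqrt{NK},\tag{9}$$

$$\Big|\sum_{t\in I}\Big(\Psi_w(y_{t-l+1:t})-\prod_{i=1}^l\int\psi_{w_i}g_{\xi,x_{t-l+i}}\,d\mu\Big)\Big|\le C^l\sqrt{|I|K},\tag{10}$$

$$\Big|\sum_{t=l}^{n-1}\mathbf 1\{x_{t-l+1:t}=w\}\big(\mathbf 1\{x_{t+1}=a\}-P_{w,a}\big)\Big|\le C\sqrt{NK}.\tag{11}$$

Here $l,w,I$ range as in (a), and in (11) the word $w$ has a suffix in $\tau$. There are $e^{O(K)}$ inequalities. Let $B$ be the set of pairs $(x_{1:n},y_{1:n})$ that violate at least one.

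Under the law $\mathbb P_\vartheta$, apply (7) conditionally on the hidden path to (9) and (10), and apply Azuma's inequality to (11). For any prescribed $C'$, a large enough $C$ gives $\mathbb P_\vartheta(B)\le e^{-C'K}$. Changing measure,

$$\mathbb E\Big[e^{L_n(\vartheta)}\,\Pi_\vartheta\{x:(x,Y_{1:n})\in B\}\Big]=\mathbb P_\vartheta(B).$$

By Markov's inequality and the union bound, the variable in brackets is eventually at most $e^{-21K}$ for all $\vartheta$. Hence, for every plausible point, (9)–(11) hold with $\Pi_\vartheta$-probability at least $1-e^{-20K}$.

By (7) under the true law, the sums of $\phi(Y_t)$ and of $\Psi_w(Y_{t-l+1:t})$ eventually satisfy bounds of the same form when centered at their true means.

Take a path satisfying (9)–(11), and let $\alpha$ be the empirical law of its letters. Then $|\int\phi\,(G_{\alpha,\xi}-G^\star)\,d\mu|\le C\sqrt{K/N}$. If $c_1$ is small, Lemma 2 gives an aligned relabeling, and aligned points have $\xi\in U$.

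Now let $\vartheta$ be aligned. By (B2), the product in (10) differs from $\mathbf 1\{x_{t-l+1:t}=w\}$ by at most $C^l\sqrt{K/N}$. This proves (a). Apply (a) to $w$ and $wa$ in (11) to get

$$|Q(wa)-Q(w)P_{w,a}|\le C^l\sqrt{K/N}.$$

Dividing by $Q(w)$ and using (4) proves (b), after $A$ is enlarged.

Finally, suppose that $\tau$ does not refine $\tau^\star$. Then some $s\in\tau$ is an inner node of $\tau^\star$. By minimality, two words of length $d_\star$ ending in $s$ have different true transition vectors. They have the same vector under $P$, which contradicts (b) if $c_1$ is small. ∎

Take $K=\max(|\tau|\log N,c_1N)$ in this proposition. If no relabeling of a fixed tree $\tau$ refines $\tau^\star$, then eventually it has no plausible point, and (6) gives $\Lambda_n(\tau)\le C-c_1N$. This proves Theorem 1(c). We now return to $K=|\tau|\log N$.

### C. Forgetting of the filter

For a window length $T$ and an aligned $\vartheta$, define

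$$f_t(\vartheta)=\log\frac{g_\vartheta(Y_{\max(1,t-T):t})}{g_\vartheta(Y_{\max(1,t-T):t-1})},\qquad S_n(\vartheta)=\sum_{t=1}^nf_t(\vartheta)-\log p^\star(Y_{1:n}).$$

Thus the hidden chain is restarted from $u$ at the beginning of each window. Each $e^{f_t(\vartheta)}$ is a probability density in $Y_t$, so $e^{S_n(\vartheta)}$ is a martingale of mean one.

**Proposition 4.** *There are constants $c_0>0$ and $C$, and deterministic lengths $T=T(N,|\tau|)\le K^C$, such that eventually, whenever $K\le N^{c_0}$, we have $T\le N/4$ and*
$$|L_n(\vartheta)-S_n(\vartheta)|\le1\qquad\text{for every plausible aligned }\vartheta.$$

*Proof.* **Step 1: words that erase the past.** By (4), choose $l=\lceil C\log K\rceil\ge d_\star$ such that $|\tau|\max_{w\in\mathbb X^l}Q(w)\le0.01$. Call $w\in\mathbb X^l$ a *barrier* if it is admissible and is not a prefix of an inner node of $\tau$. Fewer than $|\tau|$ words of length $l$ are such prefixes. So the barriers have total $Q$-probability at least $0.99$.

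A word beginning with a barrier is not an inner node, and hence has a suffix in $\tau$. Therefore, once a path has displayed a barrier, no later transition factor depends on the letters before that barrier.

**Step 2: barriers are frequent in every window.** Put $l'=3l+2r$ and $T=Ml'$, where $M=\lceil K^{C_1}\rceil$ and $C_1$ is a large constant. For $t\le T+1$, the term $f_t$ is the exact log predictive density. Fix $T+1<t\le n$, and divide $W=\{t-T,\dots,t-1\}$ into $M$ consecutive *slots* of length $l'$.

Let $\Pi'$ be the law of $X_{1:t}$ given $Y_{1:t-1}$ under $\vartheta$. Let $\Pi''$ be the law of $X_{t-T:t}$ given $Y_{t-T:t-1}$ for the restarted chain.

In the weights defining $\Pi_\vartheta$, $\Pi'$ and $\Pi''$, remove the transition factors at the first $d(\tau)$ times of $W$ and at the first $d(\tau)$ times after $W$. The removed product lies in $[N^{-4d(\tau)},1]\subset[e^{-4K},1]$. What remains is a function of $x_W$, the same in all three cases, times a function of the other letters. Hence the three laws of $x_W$ agree up to a factor $e^{8K}$.

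Call $x_W$ *regular* if at least 98% of the slots begin with a barrier and at least 98% end with one. Take $C_1$ so large that $(kA)^l\sqrt{K/M}\le0.01$. By Proposition 3(a), $x_W$ is regular with probability at least $1-e^{-12K}$ under both $\Pi'$ and $\Pi''$.

Call a slot *quiet* if the sum of $H(Y_i)$ over it is at most $100\,l'\,\mathbb EH(Y_0)$. Each slot is quiet with probability at least $0.99$. By (7) and the union bound, for large $C_1$, eventually at least 98% of the slots in every window are quiet.

**Step 3: two independent paths meet.** Draw independent paths from $\Pi'$ and $\Pi''$. Call a slot *usable* if it is quiet and both paths begin and end it with barriers. If both paths are regular, at least $M/2$ slots are usable.

Condition on the first and last $l$ letters of every slot, in both paths. This determines regularity and the usable slots. Condition further on all letters outside the middle parts of the usable slots. By Step 1, these middle parts are now independent. Between barriers $w$ and $v$, the middle part $z$ has probability proportional to

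$$\mathbb P_\vartheta(zv\mid w)\prod_i g_{\xi,z_i}(Y_i),\tag{12}$$

where $i$ runs over the times occupied by $z$.

Fix one barrier $w_0$. There is a word $z=z'w_0z''$, with $z',z''\in\mathbb X^r$, such that $wzv$ is admissible. Choose $c_0$ so small that, for large $N$,

$$A^{l'}\sqrt{K/N}\le\lambda/2,\qquad l'\le\log N-1,\qquad T\le N/4.$$

Every prefix of $wzv$ of length at least $l$ is admissible and has a suffix in $\tau$. Proposition 3(b) gives $\mathbb P_\vartheta(zv\mid w)\ge(\lambda/2)^{l'}$. The first factors in (12) sum over $z$ to at most one, and $e^{-H}\le g_{\xi,a}\le e^H$. So this particular $z$ has conditional probability at least

$$(\lambda/2)^{l'}\exp\big(-200\,l'\,\mathbb EH(Y_0)\big).$$

Consequently, in each usable slot, both paths display $w_0$ in the center with probability at least $K^{-C_2}$. The constant $C_2$ does not depend on $C_1$ or $c_0$. We may thus choose $C_1$, before $c_0$, so that also $MK^{-C_2}\ge10K$. The probability that the paths never display the same barrier at the same place in $W$ is then at most

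$$2e^{-12K}+e^{-5K}\le N^{-4}.$$

**Step 4: comparison of the predictions.** The first time at which both paths complete the same barrier inside $W$ is a stopping time. By Step 1, their continuations after this time have the same conditional law. Hence

$$|\Pi'(X_t=a)-\Pi''(X_t=a)|\le N^{-4}.$$

Both probabilities are at least $N^{-2}$. The two log predictive densities of $Y_t$ therefore differ by at most $N^{-2}$. Summing over $t$ completes the proof. ∎

### D. Proof of Theorem 1(a)

By Markov's inequality and the union bound, eventually $\max_{\mathcal G}L_n\le CK$. If $K>N^{c_0}$, this is at most $Cc_0^{-1}|\tau|\log K$, as required. We may therefore assume $K\le N^{c_0}$.

Choose $V=K^{C}$ with $V\ge T+1+h+K$, and put $\delta=V^{-10}$. Note that $V\to\infty$ with $N$, uniformly in $\tau$. We will construct a deterministic set of at most $V^{C|\tau|}$ points that controls all plausible aligned points.

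**Step 1: cells.** Partition the aligned points into cells. Within a cell, $u$ is constant, each $\log P_{s,a}$ varies by at most $\delta$, and $\xi$ varies by at most $\delta/\sqrt N$. The number of cells needed is at most

$$k^{d(\tau)}(1+2\delta^{-1}\log N)^{k|\tau|}(1+C\delta^{-1}\sqrt K)^q\le V^{C|\tau|}.$$

Define

$$F_\vartheta(y_{0:T})=\mathbf 1\Big\{\max_iH(y_i)\le h\Big\}\log\frac{g_\vartheta(y_{0:T})}{g_\vartheta(y_{0:T-1})},\qquad\rho(\vartheta,\vartheta')=\sqrt N\,\|F_\vartheta-F_{\vartheta'}\|_2.$$

Eventually $f_t(\vartheta)=F_\vartheta(Y_{t-T:t})$ for $T<t\le N$. For two points in one cell, comparing the summands in (3) gives

$$\|F_\vartheta-F_{\vartheta'}\|_\infty\le2V\delta+2V^2\delta/\sqrt N\le V^{-7}.\tag{13}$$

The second term accounts for the change in $\xi$. The same bound eventually holds for $|f_t(\vartheta)-f_t(\vartheta')|$ when $t\le T$.

Apply (8) and the union bound to $F_\vartheta-F_{\vartheta'}$ and to its square, for all pairs in a common cell. For large $N$, the right side of (8) is at most $V^3(\sqrt N\|F\|_2+\|F\|_\infty)$. Writing $\rho=\rho(\vartheta,\vartheta')$ and using $n-T\ge N/4$, we obtain eventually

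$$S_n(\vartheta)\le S_n(\vartheta')+V^3\rho+1\qquad\text{if }\mathbb EF_\vartheta\le\mathbb EF_{\vartheta'},\tag{14}$$

$$\sum_{t=1}^n\big(f_t(\vartheta)-f_t(\vartheta')\big)^2\ge\rho^2/4-\rho-1.\tag{15}$$

**Step 2: plausible points lie in a small deterministic ball.** We average two predictive densities, a standard device also used in [9]. The product $\prod_t\frac12(e^{f_t(\vartheta)}+e^{f_t(\vartheta')})$ is a probability density. So it is eventually at most $e^{CK}p^\star(Y_{1:n})$ for all pairs. Since $\log\cosh(x/2)\ge x^2/10$ for $|x|\le1$, two points in one cell satisfy

$$\frac{S_n(\vartheta)+S_n(\vartheta')}2+\frac1{10}\sum_{t=1}^n\big(f_t(\vartheta)-f_t(\vartheta')\big)^2\le CK.\tag{16}$$

In each cell fix a point $\vartheta^0=(P^0,\xi^0,u)$ that maximizes $\mathbb EF_\vartheta$. Let $\vartheta$ be a plausible point of the cell, and put $\rho=\rho(\vartheta,\vartheta^0)$. Proposition 4 and (14) give

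$$S_n(\vartheta)\ge-K-1,\qquad S_n(\vartheta^0)\ge-K-2-V^3\rho.$$

Then (15) and (16) yield $\rho^2/40\le CK+V^3\rho$. For large $N$, the point $\vartheta$ therefore belongs to the deterministic set

$$\mathcal B=\{\vartheta\text{ in the cell}:\rho(\vartheta,\vartheta^0)\le V^4\}.$$

**Step 3: covering this ball.** Put $z_{s,a}=\log(P_{s,a}/P^0_{s,a})$, so that $\|z\|_\infty\le\delta$ in the cell. On a window of length at most $T+1$, the ratio $g_{(P,\xi^0,u)}/g_{\vartheta^0}$ is a convex combination of terms $e^{\langle z,j\rangle}$. Here $j$ is a vector of transition counts with sum at most $V$.

For complex $z$ with $\|z\|_\infty\le1/(4V)$, this combination is within $e^{1/4}-1<1/2$ of one. Its logarithm is thus analytic and bounded by one. Hence $F_{(P,\xi^0,u)}-F_{\vartheta^0}$ extends analytically to this polydisc and is bounded there by two, uniformly in the observations.

By Cauchy's estimate along complex lines, its homogeneous Taylor term of degree $i$ is at most $2(4V\delta)^i\le2\cdot4^{-i}$ on the cell. Let $\Phi(z)$ be $\sqrt N$ times its Taylor polynomial of degree $\Delta=\lceil8V\rceil$. This is a polynomial map from $\mathbb R^{k|\tau|}$ to $L^2$. Accounting for the change in $\xi$ as in (13),

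$$\big\|\sqrt N(F_\vartheta-F_{\vartheta^0})-\Phi(z)\big\|_\infty\le2V^2\delta+\sqrt N\,4^{-\Delta}\le V^{-7}.$$

Take a maximal subset of $\mathcal B$ with mutual $\rho$-distances at least $V^{-4}$. Its images under $\Phi$ have norms at most $2V^4$ and mutual distances at least $V^{-4}/2$. The logarithm of its cardinality is at most $CK$, since it lies in $\mathcal G$. Lemma 3 now bounds the cardinality by $V^{C|\tau|}$. By maximality, $\mathcal B$ has a partition into at most $V^{C|\tau|}$ pieces of $\rho$-diameter at most $V^{-3}$.

**Step 4: a maximal inequality.** In each piece choose a point maximizing $\mathbb EF_\vartheta$, and let $\mathcal N$ collect these points over all cells. The set $\mathcal N$ is deterministic and $|\mathcal N|\le V^{C|\tau|}$. By Proposition 4 and (14), eventually every plausible aligned point satisfies

$$L_n(\vartheta)\le\max_{\vartheta'\in\mathcal N}S_n(\vartheta')+3.$$

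Ville's inequality states that a nonnegative martingale of mean one ever reaches $e^x$ with probability at most $e^{-x}$. It gives

$$\mathbb P\Big(\max_{n\le N}\max_{\vartheta'\in\mathcal N}S_n(\vartheta')>\log|\mathcal N|+2|\tau|+2\log\log N\Big)\le\frac{e^{-2|\tau|}}{(\log N)^2}.$$

This is summable over all trees and dyadic $N$. By relabeling and (6), eventually $\Lambda_n(\tau)\le C|\tau|\log K$. Since $\log K=\log|\tau|+\log\log N$, Theorem 1(a) follows. ∎

## V. The law of the iterated logarithm

We now assume (B5) and prove Theorem 2. We may take $D_n$ nondecreasing, and we consider trees of depth at most $D_N$. Bounds written $N^{o(1)}$ are deterministic and uniform over these trees. In particular $K=N^{o(1)}$.

### A. A uniform quadratic expansion

Let $\tau$ refine $\tau^\star$, and put $d=\max(1,d(\tau))$. Identify $\theta$ with its $p=(k-1)|\tau|+q$ free coordinates, and regard $\theta^\star$ as a point of $\Theta_\tau$. All words are now admissible. By Proposition 3, eventually every plausible aligned point satisfies

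$$|(P,\xi)-\theta^\star|\le N^{-1/2+o(1)}.\tag{17}$$

Let $\mathcal U$ be the set where $\xi\in U$ and all $P_{s,a}\ge\lambda/2$. It contains a ball of fixed radius around $\theta^\star$. Define $\bar g_\theta$ and $\bar L_n(\theta)$ by drawing the initial word from $Q$, so that $\bar g_{\theta^\star}=p^\star$. On $\mathcal U$, any change of initial law changes the log-likelihood by at most $d\log(2/\lambda)$.

**Proposition 5.** *There are random vectors $Z_n$ and deterministic symmetric matrices $J_N$, depending on $\tau$, such that eventually*

$$\Big|\bar L_n(\theta^\star+v)-\langle v,Z_n\rangle+\frac n2v^{\mathsf T}J_Nv\Big|\le1\qquad\text{for all }|v|\le N^{-2/5}.\tag{18}$$

*For large $N$, all eigenvalues of $J_N$ are at least $N^{-1/10}$.*

*Proof.* Put $f_{t,j}(\theta)=\log\bar g_\theta(Y_{t-j:t})-\log\bar g_\theta(Y_{t-j:t-1})$. We use the classical minorization of the conditional hidden chain [19], [20], keeping track of the depth.

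Let $\theta\in\mathcal U$ and $\kappa=(\lambda/2)^d$. Given the observations and the preceding $d$ letters $w$, the next block $z\in\mathbb X^d$ has probability proportional to $\mathbb P_\theta(z\mid w)\chi(z)$. The function $\chi$ depends neither on $w$ nor on earlier observations, and $\mathbb P_\theta(z\mid w)\in[\kappa,1]$. So this kernel is at least $\kappa\chi/\sum\chi$, and it contracts total variation by $1-\kappa$. Each letter has predictive probability at least $\lambda/2$. Hence, for $j'\ge j$,

$$\sup_{\mathcal U}|f_{t,j'}-f_{t,j}|\le\frac2\lambda(1-\kappa)^{\lfloor j/d\rfloor}.\tag{19}$$

The logarithm of each summand of $\bar g_\theta(Y_{t-j:t})$ has derivatives of orders one to three, in unit directions, bounded by $C\sum_{i=t-j}^tH(Y_i)$. Differentiating the logarithm of the sum gives, in operator norm,

$$\sup_{\mathcal U}\|\nabla^af_{t,j}\|\le C\Big(\sum_{i=t-j}^tH(Y_i)\Big)^a,\qquad a=1,2,3.\tag{20}$$

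In this section take $T=d\lceil\kappa^{-1}\log^2N\rceil=N^{o(1)}$, and put

$$\bar S_n=\sum_{t=1}^nf_{t,\min(T,t-1)},\qquad Z_n=\nabla\bar S_n(\theta^\star),\qquad J_N=-\mathbb E\nabla^2f_{0,T}(\theta^\star).$$

Assumption (B2) permits differentiation under the integral. Thus $\nabla f_{t,j}(\theta^\star)$ has mean zero given $Y_{t-j:t-1}$, and $J_N$ is the covariance matrix of $\nabla f_{0,T}(\theta^\star)$.

By (19), $\bar L_n(\theta)=\bar S_n(\theta)-\bar S_n(\theta^\star)+o(1)$ uniformly on $\mathcal U$. By (20), eventually $\|\nabla^3\bar S_n\|\le N^{1+o(1)}$ on $\mathcal U$.

Apply (7) and the union bound to the entries of $\nabla^2f_{t,T}(\theta^\star)$, set to zero when $H>h$ somewhere in the window. By (B2) and the Cauchy–Schwarz inequality, this truncation changes their means by less than $1/N$. Since $p$ and $T$ are $N^{o(1)}$, eventually

$$\|\nabla^2\bar S_n(\theta^\star)+nJ_N\|\le N^{1/2+o(1)}.$$

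Taylor's formula now bounds the error in (18) by $N^{1/2-4/5+o(1)}+N^{1-6/5+o(1)}+o(1)$, which tends to zero.

For the last assertion, fix an outcome on which all the preceding eventual statements hold. Suppose that for arbitrarily large $N$, some tree and some unit vector $e$ satisfy $e^{\mathsf T}J_Ne<N^{-1/10}$. Choose the sign of $v=\pm N^{-9/20}e$ so that $\langle v,Z_N\rangle\ge0$. Then (18) gives $\bar L_N(\theta^\star+v)\ge-2$.

Round $\theta^\star+v$ to the grid, moving each coordinate by $O(N^{-2})$, and choose the best initial word. This loses at most a constant in log-likelihood, so the resulting point is plausible. Some relabeling of it is aligned. That relabeling is the identity, because $\xi$ is within $o(1)$ of $\xi^\star$ and the relabelings of $\xi^\star$ are distinct. But the point is at distance $(1+o(1))N^{-9/20}$ from $\theta^\star$, contradicting (17). ∎

### B. Proof of Theorem 2(a) and (b)

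Let $\Gamma_n(\tau)=Z_n^{\mathsf T}J_N^{-1}Z_n/(2n)$, the maximum of the quadratic function in (18). By (6), Proposition 3, (17) and (18), eventually every tree of depth at most $D_N$ satisfies

$$\Lambda_n(\tau)\le C|\tau|+\max\{\Gamma_n(\tau'):\tau'\sim\tau,\ \tau'\text{ refines }\tau^\star\},\tag{21}$$

where an empty maximum is zero. It suffices to bound $\Gamma_n(\tau)$ when $\tau$ refines $\tau^\star$.

Choose $\eta>0$ with $(1-5\eta)(1+\varepsilon)>1$, and put $x=(1+\varepsilon)\log\log N+C_\varepsilon|\tau|$. Write $\|v\|_n^2=nv^{\mathsf T}J_Nv$. By Proposition 5, the ellipsoid $\{\|v\|_N^2\le4x\}$ lies in $\{|v|\le N^{-2/5}\}$ for large $N$. By a volume comparison, it has a deterministic net of mesh $\eta\sqrt{2x}$ for $\|\cdot\|_N$, with at most $(4/\eta)^p$ points.

Suppose that $\Gamma_n(\tau)\ge x$. Then $\hat v=J_N^{-1}Z_n/n$ has $\|\hat v\|_n\ge\sqrt{2x}$. The vector $\sqrt{2x}\,\hat v/\|\hat v\|_n$ lies in the ellipsoid, since $N<2n$. A nearest net point $v$ satisfies

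$$\langle v,Z_n\rangle-\tfrac12\|v\|_n^2\ge2x(1-\eta)-x(1+\eta)^2\ge(1-5\eta)x.$$

By (18), $\bar L_n(\theta^\star+v)\ge(1-5\eta)x-1$. By Ville's inequality, the probability of this last event for some net point and some $n$ is at most

$$(4/\eta)^p\exp\{1-(1-5\eta)x\}.$$

For large $C_\varepsilon$, this is summable over all trees and dyadic $N$. With (21), this proves (a).

For (b), apply (a) with $D_n=\sqrt{\log n}$. Deeper trees have $\log\log n\le2\log|\tau|$, so Theorem 1(a) gives the required bound for them. ∎

### C. Proof of Theorem 2(c)

The upper bound follows from part (b) and Theorem 1(b). For the lower bound, fix $\tau\ne\tau^\star$ refining $\tau^\star$. Constants may now depend on $\tau$.

By (19), $\sup_{\mathcal U}|f_{t,j+1}-f_{t,j}|\le C\gamma_1^{2j}$ for some $\gamma_1<1$. Taylor's formula with a step proportional to $\gamma_1^j$, together with (20), gives

$$|\nabla f_{t,j+1}(\theta^\star)-\nabla f_{t,j}(\theta^\star)|\le C\gamma_1^j\Big(\sum_{i=t-j-1}^tH(Y_i)\Big)^2.$$

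So $\nabla f_{t,j}(\theta^\star)$ converges geometrically in $L^2$ to a limit $\zeta_t$. The $\zeta_t$ form a stationary ergodic martingale difference sequence. Let $J$ be their covariance matrix, and put $\bar Z_n=\sum_{t=1}^n\zeta_t$.

Since $T\ge\log^2N$, we have $\|J_N-J\|=o(1/N)$. Proposition 5 then shows that $J$ is positive definite. Also $Z_n-\bar Z_n$ is almost surely bounded, because

$$\sum_{t\ge1}\mathbb E|\nabla f_{t,t-1}(\theta^\star)-\zeta_t|+\sum_NN\,\mathbb E|\nabla f_{0,T}(\theta^\star)-\zeta_0|<\infty.$$

Stout's theorem [21] states that the partial sums of a stationary ergodic martingale difference sequence of variance one, divided by $\sqrt{2n\log\log n}$, have limit superior one almost surely. In particular $|\bar Z_n|=O(\sqrt{n\log\log n})$. Thus $\hat v$ eventually lies in the range of (18), and $\Lambda_n(\tau)\ge\Gamma_n(\tau)-C$.

Let $E$ be the proper subspace of $\mathbb R^p$ formed by the directions of $\Theta_{\tau^\star}\subset\Theta_\tau$. By Proposition 3, a plausible point on a tree equivalent to $\tau^\star$ has an aligned relabeling on $\tau^\star$ itself. Hence (6), (17) and (18) give

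$$\max_{\tau'\sim\tau^\star}\Lambda_n(\tau')\le C+\max_{v\in E}\Big\{\langle v,Z_n\rangle-\frac n2v^{\mathsf T}J_Nv\Big\}.$$

Replacing $(Z_n,J_N)$ by $(\bar Z_n,J)$ changes this maximum, and $\Gamma_n(\tau)$, by $o(\log\log n)$. Choose $e$ with $e^{\mathsf T}Je=1$ and $e^{\mathsf T}Jv=0$ for all $v\in E$. Maximizing over $E+\mathbb Re$ gives

$$\Lambda_n(\tau)-\max_{\tau'\sim\tau^\star}\Lambda_n(\tau')\ge\frac{\langle e,\bar Z_n\rangle^2}{2n}-o(\log\log n).$$

Stout's theorem applied to $\langle e,\zeta_t\rangle$ completes the proof. ∎

## VI. Conclusion

Under (B1)–(B4), BIC recovers the context tree of a hidden variable length Markov chain with no bound on its depth or size. When the true transitions are positive, the minimal penalty grows as $\log\log n$ per inner node, with constant one. This answers the question of [1] for these models.

We have not treated the boundary value $c=1$, or the exact constant when some true transitions vanish. We do not know whether the term $|\tau|\log^2|\tau|$ can be removed altogether without a cutoff; the corresponding question for observed Markov chains is raised in [9]. Finally, (B3) excludes coinciding emission laws. That case contains the overfitted hidden Markov models of [22], whose likelihood ratios diverge in probability.

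## Appendix A. Proof of Lemma 1

Let $\mathcal F_i=\sigma(X_j,Y_j:j\le i)$. By (B1), after increasing $\gamma<1$ if necessary,

$$|\mathbb E(F_t\mid\mathcal F_i)-\mathbb EF_t|\le C\|F\|_\infty\min(1,\gamma^{t-l-i}).$$

Terms with $t<i$ do not contribute to the $i$th increment of the Doob martingale of $\sum_{t\in I}F_t$. This increment is therefore bounded by

$$b_i=C\|F\|_\infty\sum_{t\in I,\ t\ge i}\min(1,\gamma^{t-l-i}).$$

We have $\max_ib_i\le Cl\|F\|_\infty$ and $\sum_ib_i\le Cl|I|\,\|F\|_\infty$. Azuma's inequality gives (7). The same proof applies to independent variables.

For (8), choose $g=\lceil C\log N\rceil$ so that the transition probabilities of the chain in (B1), over $g$ or more steps, are at most $1+1/N$ times the stationary probabilities. Split $I$ into residue classes modulo $l+g$. Within a class, the joint law of the $F_t$ is at most $(1+1/N)^N\le e$ times the product of their marginal laws. Apply Bernstein's inequality in each class, at level $x+\log(e(l+g))\le Cx$, and add the bounds. ∎

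## Appendix B. Proof of Lemma 2

Since $\mathbb Y$ is Polish, some sequence $(\phi_i)$ of bounded continuous functions determines weak convergence of probability measures. Suppose that for every $j$ the assertion fails with $\phi=(\phi_1,\dots,\phi_j)$ and $C=j$. We obtain points $z_j=(\alpha^j,\xi^j)$ such that

$$\Big|\int\phi_i\,(G_{z_j}-G^\star)\,d\mu\Big|<\frac1j\min\Big(1,\min_\sigma|\sigma(\xi^j)-\xi^\star|\Big),\qquad i\le j.$$

By (B3), after relabeling, $z_j\to z^\star=(\pi^\star,\xi^\star)$. The strict inequality shows that $z_j\ne z^\star$. Along a subsequence, $(z_j-z^\star)/|z_j-z^\star|$ converges to a unit vector.

Let $G'$ be the derivative of $G_z$ at $z^\star$ in this direction. Dividing the display by $|z_j-z^\star|$ gives $\int\phi_iG'\,d\mu=0$ for all $i$. Also $\int G'\,d\mu=0$. Since the $\phi_i$ separate probability measures, $G'=0$. This contradicts the injectivity in (B3). ∎

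## Appendix C. Proof of Lemma 3

Covering bounds for polynomial images in finite dimension are given by Zhang and Kileel [23]. To avoid dependence on the ambient dimension, we separate points by random tests, as in Dudley's entropy bound [24]. We use Warren's theorem [15]: $j\ge p$ real polynomials of degree at most $\Delta$ in $p$ variables realize at most $(4e\Delta j/p)^p$ sign patterns in $\{-1,1\}^j$.

The coefficients of $\Phi$ span a finite-dimensional space. Lift each of the $M$ points $v$ to $(v,R)$. Two lifted points have norms at most $\sqrt2R$ and span a parallelogram of area at least $R\varepsilon$. Their angle is therefore at least $\varepsilon/(2R)$. A standard Gaussian linear form gives them opposite signs with probability at least $\varepsilon/(2\pi R)$.

Take $j=p\lceil4\pi R\varepsilon^{-1}\log M\rceil$ independent forms. A given pair is separated by none of them with probability at most $M^{-2}$. So some choice of forms separates all pairs and vanishes at none of the points. Composing these forms with $z\mapsto(\Phi(z),R)$ gives $j$ polynomials with at least $M$ sign patterns. Warren's theorem gives the result. ∎
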